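\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}

\title{Counting Star Subgraphs in Sublinear Time\\ with a Single Running Average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the task of approximating $S_p=\sum_{i=1}^n\binom{x_i}{p}$ from samples in which each $x_i$ appears with probability proportional to its size. If the $x_i$ are the degrees of a graph with $m$ edges, then $S_p$ is the number of $p$-stars, and the samples come from random edges. Aliakbarpour, Biswas, Gouleakis, Peebles, Rubinfeld and Yodpinyanee showed that $O(m\log\log n/(\eps^2S_p^{1/p}))$ queries suffice for a $(1\pm\eps)$-approximation. Since this bound depends on the answer, their algorithm searches through guesses for $S_p$ and tests each guess with a median of averages.

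We give a proof with no search. Our algorithm keeps the running average $\bar Y_k$ of their estimator and returns it as soon as $k\,\bar Y_k^{1/p}\ge 48m/\eps^2$. The analysis is one application of Kolmogorov's inequality. It gives $O(m/(\eps^2S_p^{1/p}))$ queries, with no logarithmic factor and no knowledge of $n$. We also include a short proof of the accompanying lower bounds.
\end{abstract}

\section{Introduction}

We consider the sum $S_p=\sum_{i=1}^n\binom{x_i}{p}$, where the $x_i$ are nonnegative integers that are accessed by sampling in proportion to their size. The goal is to approximate $S_p$ from far fewer samples than it would take to read the input.

Aliakbarpour et al.~\cite{ABGPRY} introduced this problem with two applications in mind. In a graph with degrees $x_i$, the sum counts the $p$-stars, and a random endpoint of a random edge is a sample of the required kind. In a database column where the value $i$ occurs $x_i$ times, $S_2$ counts the pairs of rows matched by a self-join, and a random row is a sample. We use the language of graphs and write $m=\sum_i x_i/2$. Our upper bound uses no graph structure.

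\subsection{Our Contribution}

The main theorem of \cite{ABGPRY} is that, given $n$ and $m$, one can compute a $(1\pm\eps)$-approximation of $S_p$ with probability at least $2/3$ using
\[
O\!\left(\frac{m\log\log n}{\eps^2S_p^{1/p}}\right)
\]
time and queries. (This is the bound in their abstract. Theorem~3.2 of the January 2016 version has a further factor of $\log n$.)

We prove this theorem, without the logarithmic factors, as Theorem~\ref{thm:main}. The algorithm is one loop with a counter and a sum. Its correctness proof consists of Lemma~\ref{lem:Y} and the half page that follows it. The only probabilistic tool is Kolmogorov's inequality, whose four-line proof is in Appendix~\ref{app:ineq}.

The remaining sections are not needed for the main theorem. Section~\ref{sec:m} treats the case where $m$ is unknown. Section~\ref{sec:lower} derives the three lower bounds of \cite{ABGPRY} for undirected graphs from one construction. We do not revisit their results on directed graphs.

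Table~\ref{tab} compares the known approaches. The later works listed there estimate the closely related moment $M_p=\sum_i x_i^p$. Our contribution is the simplicity of the proof: for $M_p$, bounds without logarithmic factors are known, and Fan and Shin~\cite{FS} obtain a better dependence on $\eps$ than ours.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|l|l|}
\hline
 & target & queries & choice of the sample size\\ \hline
\cite{ABGPRY} & $S_p$ & $O(m\log\log n/(\eps^2S_p^{1/p}))$, given $n,m$ & halving a guess, with medians\\ \hline
\cite{BP} & $M_p$ & $O(n^{1-1/p}/\eps^2)$, given $n$ & fixed at the worst case\\ \hline
\cite{BMP} & $M_p$ & $O(m/(\eps^2M_p^{1/p}))$, plus estimating $m$ & waiting for a $p$-fold collision\\ \hline
\cite{FS} & $M_p$ & $O(\nu^{1-1/p}/\eps^{2/p})$ & search, with an edge estimator\\ \hline
this paper & $S_p$ & $O(m/(\eps^2S_p^{1/p}))$, given $m$ & one stopping rule\\ \hline
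\end{tabular}
\caption{Algorithms using degree queries and random edge queries, for constant $p\ge2$. Here $\nu$ is the matching number of the graph.}\label{tab}
\end{table}

\subsection{Our Approaches}

We keep the unbiased estimator $Y$ of \cite{ABGPRY} and their bound on its variance. That bound shows that averaging $K=\Theta(m/(\eps^2S_p^{1/p}))$ copies of $Y$ is enough. The difficulty is that $K$ is unknown.

In \cite{ABGPRY} this is resolved by repeatedly halving a guess for $S_p$. The proof has one argument for guesses that are too large (Markov's inequality) and another for guesses that are about right (Chebyshev's inequality). It then amplifies both by taking medians (the Chernoff bound), so that a union bound over all guesses can be applied.

We instead substitute the current average for $S_p$ in the formula for $K$, and stop once we have that many samples. Early averages can be far from $S_p$, so we analyze the partial \emph{sums}. Kolmogorov's inequality keeps the first $2K$ partial sums within $\eps KS_p/2$ of their means, all at once, at the price Chebyshev's inequality charges for the last sum alone. This one event shows that we do not stop early, that we do not stop late, and that the output is accurate.

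\subsection{Related Work}

Sublinear-time star counting began with Gonen, Ron and Shavitt~\cite{GRS}, in a model without random edges. The variance calculation of \cite{ABGPRY} follows Alon, Matias and Szegedy~\cite{AMS}. Assadi, Kapralov and Khanna~\cite{AKK} recover the bound of \cite{ABGPRY}, up to factors polynomial in $\log n$ and $1/\eps$, from their algorithm for general subgraphs. A careful geometric search need not lose logarithmic factors; see Eden and Seshadhri~\cite{ES} for the average degree. Such a search still has to bound the error of each round and add up these bounds.

Bhattacharya and Pradhan~\cite{BP} avoid searching by always drawing the worst-case number of samples for $M_p$. This does not give a bound that adapts to the input: on a single large star, $m/S_p^{1/p}$ is a constant. Bhattacharya, Mondal and Pradhan~\cite{BMP} obtain an adaptive bound for $M_p$ in two phases. The first waits until some item has been drawn $p$ times, and is analyzed by citing a theorem on collision times. Fan and Shin~\cite{FS} use a Horvitz--Thompson estimator over the distinct sampled vertices, together with an edge-count estimator and a search step. Their algorithm needs neither $n$ nor $m$.

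Letting the samples determine their own number is a classical idea in statistics~\cite{Ans,CR}, and so is the use of Kolmogorov's inequality to control a sum with a random number of terms~\cite{Ren}. Stopping rules for query size estimation appear in \cite{LNS,HS}. The closest to ours are those of Lipton, Naughton and Schneider~\cite{LNS} and of Dagum, Karp, Luby and Ross~\cite{DKLR}. They sample until the sum passes a fixed threshold, proportional to a known upper bound on a single sample. Here the useful upper bound, $2mS_p^{1-1/p}$, depends on the answer. Our observation is that a threshold decreasing like $k^{1-p}$ takes its place.

\section{Preliminaries}

\subsection{Graph Specification}

The input is a simple undirected graph $G=(V,E)$ with $V=[n]$ and $m\ge1$ edges. We fix an integer $p\ge2$. A \emph{$p$-star} consists of a vertex and $p$ of its neighbors, so the number of $p$-stars is $S_p=\sum_{v\in V}\binom{\deg(v)}{p}$. For $0<\eps\le1$, a \emph{$(1\pm\eps)$-approximation} of $S_p$ is a number between $(1-\eps)S_p$ and $(1+\eps)S_p$.

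\subsection{Query Access}

A \emph{degree query} returns the degree of a given vertex. A \emph{random edge query} returns a uniform edge, independently of earlier queries. A \emph{neighbor query} returns a given entry of the adjacency list of a given vertex, or reports that there is no such entry. Neighbor queries occur only in Section~\ref{sec:lower}. Arithmetic operations have unit cost.

A \emph{weighted sample} is a uniformly chosen endpoint of a random edge. It equals $v$ with probability $\deg(v)/2m$.

\subsection{Queries in the Database Model}

For a column with $2m$ rows, the value in a uniform row is a weighted sample, and looking up how often that value occurs is a degree query. Section~\ref{sec:upper} uses only these two operations. It therefore applies to any nonnegative integers $x_1,\dots,x_n$ in place of the degrees.

\section{Upper Bounds for Counting Stars in Undirected Graphs}\label{sec:upper}

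As in the main theorem of \cite{ABGPRY}, we assume for now that $m$ is given. We also assume $S_p>0$, since the query bound is infinite otherwise. Star-free graphs are handled after the proof.

\subsection{Unbiased Estimator}

Let $d$ be the degree of a weighted sample, and let $Y=\frac{2m}{d}\binom dp$. The following facts are from \cite{ABGPRY}; we include a proof.

\begin{lem}\label{lem:Y}
We have $\E[Y]=S_p$, \ $\Var[Y]\le 2mS_p^{2-1/p}$, \ and \ $S_p^{1/p}\le 2m$.
\end{lem}

\begin{proof}
The probability $\deg(v)/2m$ of sampling $v$ cancels the factor $2m/\deg(v)$ in $Y$, so $\E[Y]=S_p$. Since $\binom dp\le d^p$ and $\binom dp\le S_p$,
\[
0\le Y\le 2m\binom dp^{1-1/p}\le 2mS_p^{1-1/p}.
\]
Taking expectations gives $S_p^{1/p}\le 2m$. Multiplying by $Y$ first gives $\E[Y^2]\le 2mS_p^{2-1/p}$.
\end{proof}

\subsection{Full Algorithm}

Algorithm~\ref{alg} adds up independent copies of $Y$. Its stopping test is the condition $k\,(T/k)^{1/p}\ge48m/\eps^2$, raised to the power $p$.

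\begin{algorithm}[ht]
\caption{Approximating $S_p$ by a running average}\label{alg}
\begin{algorithmic}[1]
\Procedure{Running-Average}{$m,\eps$}
  \State $A\gets 48m/\eps^2$, \ $T\gets0$
  \For{$k=1,2,3,\dots$}
    \State $d\gets$ the degree of a new weighted sample
    \State $T\gets T+\frac{2m}{d}\binom dp$
    \If{$k^{p-1}\,T\ge A^p$} \Return $T/k$
    \EndIf
  \EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:main}
With probability at least $2/3$, Algorithm~\ref{alg} returns a $(1\pm\eps)$-approximation of $S_p$ after at most $192\,m/(\eps^2S_p^{1/p})$ queries. Its running time is proportional to its number of queries.
\end{thm}

\begin{proof}
Let $Y_1,Y_2,\dots$ be an infinite sequence of independent copies of $Y$, which the algorithm reads in order, and let $T_k=Y_1+\dots+Y_k$. Put $K=A/S_p^{1/p}$ and $N=\lfloor 2K\rfloor$. The algorithm stops at the first index $\tau$ for which
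\begin{equation}\label{eq:stop}
\tau^{p-1}\,T_\tau\ \ge\ K^{p-1}\cdot KS_p .
\end{equation}
By Lemma~\ref{lem:Y}, we have $\Var[Y]\le\eps^2KS_p^2/24$ and $K\ge24$. In particular $N\ge 3K/2$. By Kolmogorov's inequality (Theorem~\ref{thm:kolm}), the event
\begin{equation}\label{eq:good}
|T_k-kS_p|<\eps KS_p/2\qquad\text{for all }k\le N
\end{equation}
fails with probability at most
\[
\frac{N\cdot\Var[Y]}{(\eps KS_p/2)^2}\le\frac{2K\cdot\eps^2KS_p^2/24}{\eps^2K^2S_p^2/4}=\frac13 .
\]

Suppose that \eqref{eq:good} holds. For $k\le K/2$, we have $k<K$ and $T_k<KS_p$, so the test \eqref{eq:stop} fails. For $k=N$, we have $k>K$ and $T_k>KS_p$, so the test succeeds. Hence $K/2<\tau\le N$, and \eqref{eq:good} at $k=\tau$ gives
\[
\left|\frac{T_\tau}{\tau}-S_p\right|<\frac{\eps KS_p}{2\tau}<\eps S_p .
\]
Each iteration makes two queries and $O(p)$ arithmetic operations, so there are at most $2N\le4K$ queries.
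\end{proof}

\noindent\textbf{Expected cost.}
The same bound holds in expectation, up to a constant. If $\tau>jN$ for an integer $j\ge1$, then $T_{jN}<KS_p$. So each of the first $j$ blocks of $N$ samples has sum below $KS_p$. The blocks are independent, and we have just seen that each does so with probability at most $1/3$. Thus $\Pr[\tau>jN]\le3^{-j}$ and $\E[\tau]\le 3N/2\le 3K$.

\medskip
\noindent\textbf{Star-free graphs.}
To cover $S_p=0$, let the algorithm also return $T/k$ once $k\ge2A$. On a star-free graph it then returns $0$. On any other graph $S_p\ge1$, so $2A\ge N$ and the proof is unaffected.

\subsection{Removing the Dependence on $m$}\label{sec:m}

As in \cite{ABGPRY}, an unknown $m$ can be replaced by an estimate. We use the following result, which plays no part in Theorem~\ref{thm:main}.

\begin{thm}[Beretta and T\v{e}tek \cite{BT}]\label{thm:BT}
Given $n$ and $\eps$, one can compute a $(1\pm\eps)$-approximation of the sum of $n$ nonnegative weights, with probability at least $2/3$, from $O(\sqrt n/\eps)$ samples drawn in proportion to weight. Each sample reveals the identity and the weight of an item.
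\end{thm}

\begin{cor}\label{cor}
Given $n$ but not $m$, with probability at least $2/3$ one can compute a $(1\pm\eps)$-approximation of $S_p$ using $O\big(\eps^{-2}(n/S_p^{1/p}+n^{1-1/p})\big)$ degree and random edge queries.
\end{cor}

\begin{proof}
The median of a constant number of runs of Theorem~\ref{thm:BT} gives $\hat m=\rho m$ with $|\rho-1|\le\eps/3$, with probability at least $5/6$. Assume this holds. Run Algorithm~\ref{alg} on $(\hat m,\eps/3)$ with the constant $48$ replaced by $96$. In the proof of Theorem~\ref{thm:main}, this change of constant lowers the failure probability to $1/6$ and doubles the query bound.

Using $\hat m$ multiplies both $T$ and $A$ by $\rho$. The run therefore stops exactly when a run on $(m,\eps')$ would, where $\eps'=(\eps/3)\rho^{-(p-1)/(2p)}\in[\eps/4,\eps/2]$, and its output is $\rho$ times the output of that run. With probability at least $5/6$ this output lies within $(1\pm\eps/3)(1\pm\eps/2)S_p$, hence within $(1\pm\eps)S_p$, and the run makes $O(m/(\eps^2S_p^{1/p}))$ queries.

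Finally, every degree $d$ satisfies $d\le p+p\binom dp^{1/p}$, because $\binom dp\ge(d/p)^p$ for $d\ge p$. Summing over the vertices and applying H\"older's inequality gives $2m\le pn+pn^{1-1/p}S_p^{1/p}$. The cost of estimating $m$ is absorbed since $\sqrt n\le n^{1-1/p}$.
\end{proof}

\section{Lower Bounds for Counting Stars in Undirected Graphs}\label{sec:lower}

The lower bounds of \cite[Theorems 4.1--4.3]{ABGPRY} say that $\Omega(Q(n,S_p))$ queries are necessary, where
\[
Q(n,s)=\begin{cases}
n/s^{1/p} & \text{if } 1\le s\le n,\\
n^{1-1/p} & \text{if } n<s\le n^p,\\
n^{p-1/p}/s^{1-1/p} & \text{if } n^p<s .
\end{cases}
\]
So Corollary~\ref{cor} is optimal for constant $\eps$ and $S_p\le n^p$. For $s=\Omega(n^{p+1})$ we have $Q(n,s)=O(1)$, and we omit that range.

As in \cite{GRS,ABGPRY}, we hide a few high-degree vertices by rerouting edges through them. Giving each block of edges its own hidden vertices follows the construction of Eden and Rosenbaum~\cite{ER} for degree moments. Random edge queries are handled by a coupling, as in \cite{ABGPRY}.

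\begin{thm}\label{thm:lower}
Fix $p\ge2$ and $c>1$, and call an output \emph{valid} if it lies in $[S_p/c,\,cS_p]$. There is $\beta>0$ such that the following holds for all large $n$ and all $1\le s\le\beta n^{p+1}$. Suppose an algorithm is given $n$ and all three types of queries, and gives a valid output with probability at least $2/3$ on every $n$-vertex graph. Then for some $q=\Omega(Q(n,s))$ and some graph with $S_p=\Theta(s)$, it gives a valid output within $q$ queries with probability at most $1/2$.
\end{thm}

In particular, it makes more than $q$ queries on that graph with probability at least $1/6$.

\begin{proof}
All implied constants depend only on $p$ and $c$. Let
\[
\ell=\lfloor n/3\rfloor,\quad
d=\Big\lceil \frac{(s/n)^{1/p}}{pc}\Big\rceil,\quad
t=\min\{\ell,\lceil ps^{1/p}\rceil\},\quad
h=\Big\lceil \frac{s}{t^p}\Big\rceil,\quad
R=\Big\lfloor \frac{d\lfloor\ell/t\rfloor}{h}\Big\rfloor .
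\]
Then $s\le ht^p\le s+t^p=O(s)$, so $d\lfloor\ell/t\rfloor/h=\Theta(ndt^{p-1}/s)$. This is $\Theta(Q(n,s))$, since $d=\Theta(\max\{1,(s/n)^{1/p}\})$ and $t=\Theta(\min\{n,s^{1/p}\})$. Also $Q(n,s)\ge\min\{n,1/\beta\}^{1-1/p}$. For small $\beta$ and large $n$ we therefore have $R\ge1$, $R=\Theta(Q(n,s))$, and $\max\{d,p\}\le t\le\ell$.

\medskip\noindent\textbf{Construction.}
The graph $G_0$ has vertices $a_i,b_i$ for $i\in\mathbb Z_\ell$, and at least $\ell$ further isolated vertices. Its edges form the $d$ perfect matchings $\{a_ib_{i+j}:i\in\mathbb Z_\ell\}$, for $0\le j<d$. Fix any order of the adjacency lists. From each perfect matching, cut $\lfloor\ell/t\rfloor$ disjoint \emph{blocks} of $t$ edges. There are at most $\ell$ blocks in all, because $d\le t$, so we can give each block its own isolated vertex, called its \emph{hub}. Choose $R$ disjoint groups of $h$ blocks.

For $r\in[R]$, obtain $G_r$ from $G_0$ as follows. Replace every edge $uv$ in a block of group $r$ by $uw$ and $wv$, where $w$ is the hub of that block. The hub takes the place of $v$ in the list of $u$, and of $u$ in the list of $v$. Since blocks are matchings, $G_r$ is simple. Its $h$ new non-isolated vertices have degree $2t$, and no other degree changes. Hence
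\[
S_p(G_0)=2\ell\binom dp\le\Big(\frac{2}{pc}\Big)^ps,
\qquad
S_p(G_r)-S_p(G_0)=h\binom{2t}{p}\ge\Big(\frac2p\Big)^ps .
\]
The first inequality is trivial if $d=1$, and otherwise follows from $d\le2(s/n)^{1/p}/(pc)$. So $S_p(G_r)$ has the same value for all $r\in[R]$, this value is $\Theta(s)$, and it exceeds $c^2S_p(G_0)$. No output is valid for both $G_0$ and $G_r$.

\medskip\noindent\textbf{Coupling.}
A degree or neighbor query has different answers in $G_0$ and $G_r$ for at most one $r$, namely the group that owns the queried hub or edge. The uniform distributions on the edges of $G_0$ and of $G_r$ have total variation distance $2ht/(\ell d+ht)\le2/R$.

Run the algorithm on $G_0$, and choose $r\in[R]$ uniformly and independently. Couple this run with a run on $G_r$, using the same coins and an optimal coupling for each random edge query. Each query of the first run gets a different answer in $G_r$ with probability at most $2/R$. So with $q=R/12$, the runs diverge within $q$ queries with probability at most $1/6$. The first run gives an output valid for $G_r$ with probability at most $1/3$. The second run therefore gives a valid output within $q$ queries with probability at most $1/2$. This holds on average over $r$, and hence for some $r$.
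\end{proof}

\appendix
\section{Useful Inequalities}\label{app:ineq}

We recall the textbook inequality used in Theorem~\ref{thm:main}, with its standard proof.

\begin{thm}[Kolmogorov's Inequality]\label{thm:kolm}
Let $Y_1,\dots,Y_N$ be independent random variables with mean $\mu$ and variance $\sigma^2$, and let $T_k=Y_1+\dots+Y_k$. For every $a>0$,
\[
\Pr\Big[\max_{k\le N}|T_k-k\mu|\ge a\Big]\le\frac{N\sigma^2}{a^2}.
\]
\end{thm}

\begin{proof}
Let $I_i$ be the indicator that $|T_k-k\mu|<a$ for all $k<i$, and let $Z=\sum_{i=1}^NI_i(Y_i-\mu)$. If some deviation $T_k-k\mu$ reaches $a$ in absolute value, then $Z$ equals the first such deviation, so $Z^2\ge a^2$. Since $I_i$ depends only on $Y_1,\dots,Y_{i-1}$, the cross terms in $\E[Z^2]$ vanish, and $\E[Z^2]\le N\sigma^2$. Now apply Markov's inequality to $Z^2$.
\end{proof}

\end{document}
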